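\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\SCont}{\operatorname{SCont}}
\newcommand{\xis}{\xi_{\mathrm{st}}}
\newcommand{\als}{\alpha_{\mathrm{st}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Legendrian frames and the group of contactomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals and Sp\'a\v{c}il proved that the unitary group $\U(n+1)$ injects, on homotopy groups, into the contactomorphism group of the standard sphere $\S^{2n+1}$. We give a proof that uses only linear algebra: orthonormalizing the image of one Legendrian frame retracts the contactomorphism group onto $\U(n+1)$. We then give short proofs of their theorems on dense Reeb orbits and on the classifying space of the strict contactomorphism group. These use neither Katok's ergodicity theorem nor infinite dimensional Chern--Weil theory.
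\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A basic question about a group of contact transformations is how much of the topology of a compact subgroup survives in it. For the standard sphere, R.\,Casals and F.\,Presas \cite{CP} showed that the Reeb flow is a non-contractible loop of contactomorphisms. R.\,Casals and O.\,Sp\'a\v{c}il \cite[Theorem 1]{CS} extended this to all homotopy classes of the unitary group. Our main purpose is to give an elementary proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:retract}
Let $i\colon\U(n+1)\longrightarrow\Cont(\S^{2n+1},\xis)$ be the inclusion. There is a continuous map
$$\rho\colon\Cont(\S^{2n+1},\xis)\longrightarrow\U(n+1)\quad\text{with}\quad\rho\circ i=\mathrm{id}.$$
In particular, $\pi_*i$ is injective in every degree.
\end{theorem}

The proof in \cite{CS} evaluates contactomorphisms into the bundle of conformal symplectic frames. It then compares this bundle with $\U(n+1)\longrightarrow\S^{2n+1}$, using the homotopy equivalence $\U(n)\simeq\mathrm{CSp}(2n,\R)$, two long exact sequences and the five lemma. A second proof, by higher Maslov indices, covers the degrees up to $2n+1$ \cite[Theorem 1]{CGP}.

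We keep from \cite{CS} the idea of differentiating at one point, but we follow only half of a symplectic frame, the half tangent to a Legendrian. The Gram--Schmidt process then gives a unitary matrix directly, and the algebraic topology is no longer needed. The closest earlier construction is the map $\gamma\longmapsto(\gamma(0)\,|\,\gamma'(0))\in\U(2)$, which E.\,Fern\'andez, J.\,Mart\'inez-Aguinaga and F.\,Presas use for Legendrian knots in $\S^3$; see \cite{FMP} and \cite[Section 2.4]{MA}. Our $\rho$ is its analogue in all dimensions, applied to the image of the real equator. The fact that orthonormal Lagrangian frames are unitary is classical \cite{Ar}.\\

Two further principal results of \cite{CS} concern a fixed contact form, and they also have short proofs. The first is \cite[Theorem 2]{CS}, which is stated there for $C^1$--perturbations.

\begin{theorem}\label{thm:dense}
Let $n\geq1$. Every $C^\infty$--neighbourhood of $\als\in\Omega^1(\S^{2n+1})$ contains a contact form with kernel $\xis$ whose Reeb flow has a dense orbit.
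\end{theorem}

In \cite{CS} this is deduced from a theorem of A.\,Katok \cite[Theorem A]{Ka}, which produces ergodic flows. A dense orbit is much easier to obtain than ergodicity. This was pointed out by A.\,Abbondandolo, G.\,Benedetti and O.\,Edtmair \cite{ABE}, who give a self-contained proof on $\S^3$ by the conjugation method of \cite{AK}. We use the same method, in the Baire category form due to A.\,Fathi and M.\,Herman \cite{FH} (see \cite{HP} for its use in contact geometry). The argument works in all dimensions and involves no estimates.\\

The second is \cite[Theorem 6]{CS}, here with an integral refinement.

\begin{theorem}\label{thm:class}
Let $(M^{2n+1},\alpha)$ be closed and connected, with a Reeb flow that generates a free circle action $\varphi\colon\S^1\longrightarrow\SCont(M,\alpha)$. Let $e$ generate $H^2(B\S^1;\Z)$. Then some class $\kappa\in H^2(B\SCont(M,\alpha);\Z)$ pulls back under $B\varphi$ to a non-zero multiple of $e$. Consequently
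$$(B\varphi)^*\colon H^*(B\SCont(M,\alpha);\R)\longrightarrow H^*(B\S^1;\R)=\R[e]$$
is surjective.
\end{theorem}

\begin{corollary}[{\cite[Corollary 7]{CS}}]\label{cor:loop}
Under the same hypotheses the Reeb loop has infinite order in $\pi_1\SCont(M,\alpha)$.
\end{corollary}

The original proof follows A.\,Reznikov \cite{Re}. It needs a Lie group structure on $\SCont(M,\alpha)$ and Chern--Weil theory on its universal bundle. We replace these by one fibre integral. This device is standard for Hamiltonian fibrations \cite{KM,GKT}, and we claim no novelty for it. A closely related integrality statement, for the Calabi--Weinstein invariant, is due to Y.\,Savelyev and E.\,Shelukhin \cite{SS}.\\

No result of \cite{CS} is used below. We do not reprove the equivalence $\Cont(\S^3,\xis)\simeq\U(2)$, which is recorded there as folklore and rests on the deep theorems of \cite{Ha,EM}. Nor do we treat the Reznikov classes themselves.

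Section \ref{sec:prelim} fixes notation. Sections \ref{sec:retract}, \ref{sec:dense} and \ref{sec:class} prove Theorems \ref{thm:retract}, \ref{thm:dense} and \ref{thm:class} respectively, and are independent of one another.

\section{Preliminaries}\label{sec:prelim}

For a closed manifold $M$ with contact form $\alpha$ and $\xi=\ker\alpha$, we write $\Cont(M,\xi)$ for the group of diffeomorphisms preserving $\xi$, and $\SCont(M,\alpha)$ for the subgroup preserving $\alpha$. Both carry the $C^\infty$--topology. If $f\in\Cont(M,\xi)$, then $f^*\alpha=\lambda\alpha$ for a nowhere vanishing function $\lambda$, and therefore
\begin{equation}\label{eq:conf}
f^*d\alpha|_\xi=\lambda\,d\alpha|_\xi .
\end{equation}

{\bf The sphere}. Give $\C^{n+1}$ its standard basis $e_0,\ldots,e_n$ and the Hermitian product $\langle v,w\rangle=\sum\overline{v}_jw_j$. The real part of this product is the Euclidean one. On the unit sphere we have
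\begin{equation}\label{eq:std}
(\als)_z(v)=\tfrac12\operatorname{Im}\langle z,v\rangle,\qquad d\als(v,w)=\operatorname{Im}\langle v,w\rangle,\qquad(\xis)_z=\{v:\langle z,v\rangle=0\}.
\end{equation}

{\bf Invariant Hamiltonians}. Let $R$ be the Reeb field of $\alpha$, and let $H$ be a function with $dH(R)=0$. Put
\begin{equation}\label{eq:ham}
X_H=H\cdot R+Y,\qquad\text{where } Y\in\xi\text{ is defined by } i_Yd\alpha|_\xi=-dH|_\xi.
\end{equation}
Then $\alpha(X_H)=H$ and $i_{X_H}d\alpha=-dH$, so the flow of $X_H$ preserves $\alpha$ by Cartan's formula.

\section{The retraction onto the unitary group}\label{sec:retract}

The vectors $e_1,\ldots,e_n$ lie in $(\xis)_{e_0}$, where they span the tangent space of the Legendrian equator $\S^{2n+1}\cap\R^{n+1}$.\\

{\bf Proof of Theorem \ref{thm:retract}:} Given $f\in\Cont(\S^{2n+1},\xis)$, consider the vectors
$$v_0=f(e_0),\qquad v_j=df_{e_0}(e_j)\quad(1\leq j\leq n)$$
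in $\C^{n+1}$. For $j,k\geq1$, equations \eqref{eq:conf} and \eqref{eq:std} give
$$\langle v_0,v_j\rangle=0,\qquad\operatorname{Im}\langle v_j,v_k\rangle=\lambda(e_0)\operatorname{Im}\langle e_j,e_k\rangle=0.$$
Thus $v_0,\ldots,v_n$ are linearly independent over $\R$, since $df_{e_0}$ is injective, and the Hermitian product is real on their real span. The Euclidean Gram--Schmidt process therefore turns them into a Hermitian orthonormal basis of $\C^{n+1}$. Let $\rho(f)\in\U(n+1)$ be the matrix with this basis as its columns. It depends continuously on $f$. If $f$ is a unitary matrix, then the $v_j$ are its columns and are already orthonormal, so $\rho(f)=f$. Hence $\rho\circ i=\mathrm{id}$, and $\pi_*\rho$ is a left inverse of $\pi_*i$.\qed\\

The proof applies whether or not $f$ preserves the coorientation. Moreover $\rho(Af)=A\rho(f)$ for $A\in\U(n+1)$, so $f\longmapsto(\rho(f),\rho(f)^{-1}f)$ is a homeomorphism
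$$\Cont(\S^{2n+1},\xis)\cong\U(n+1)\times\rho^{-1}(\mathrm{id}).$$
The same formula splits $\U(n+1)$ off every subgroup that contains it, for instance $\SCont(\S^{2n+1},\als)$.

\section{Dense Reeb orbits on spheres}\label{sec:dense}

Let $n\geq1$. For $a=(a_0,\ldots,a_n)$ with positive entries put $\alpha_a=\als/\sum a_j|z_j|^2$, so that $\als=\alpha_{(1,\ldots,1)}$. The flow $z_j\longmapsto e^{2ia_jt}z_j$ preserves $\alpha_a$, and $\alpha_a$ takes the value $1$ on its generator. Hence it is the Reeb flow of $\alpha_a$.

Fix a point $p$ of the torus $L=\{|z_0|=\ldots=|z_n|\}\subset\S^{2n+1}$, and let $\Gamma$ be the group of coorientation preserving contactomorphisms that fix $p$. If the $a_j$ are rationally independent, the Reeb orbit of $p$ is dense in $L$ by Kronecker's theorem. If they are rational, the symmetries of $\alpha_a$ can move any open set across $L$. The argument for this is the usual one for transitivity, cf.~\cite{Bo}.

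\begin{lemma}\label{lem:move}
Let $a\in\Q_{>0}^{n+1}$ and let $V\subset\S^{2n+1}$ be open and non-empty. There is $g\in\Gamma$ such that $g^*\alpha_a=\alpha_a$ and $g(V)$ meets $L$.
\end{lemma}
\begin{proof}
The Reeb flow of $\alpha_a$ defines a circle action, which is free on the connected set $W=\{z_0\cdots z_n\neq0\}$. Let $\Omega$ be the complement in $W$ of the orbit of $p$. That orbit is a circle of codimension $2n\geq2$, so $\Omega$ is open, dense and connected. It meets $V$ by density, and it meets $L$ because $L\subset W$ and $\dim L\geq2$.

Let $K$ be the group generated by the flows of the fields $X_H$ of \eqref{eq:ham}, where $H$ is pulled back from a compactly supported function on the manifold $\Omega/\S^1$ and extended by zero. Its elements preserve $\alpha_a$ and are the identity outside $\Omega$, so $K\subset\Gamma$. At any $y\in\Omega$ the contact hyperplane projects isomorphically onto the tangent space of $\Omega/\S^1$. We can therefore prescribe $H(y)$ and $dH|_{(\xis)_y}$ freely, and so every tangent vector at $y$ is of the form $X_H(y)$.

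Choose such fields forming a basis at $y$, with flows $\psi^0,\ldots,\psi^{2n}$. The map $t\longmapsto\psi^0_{t_0}\circ\cdots\circ\psi^{2n}_{t_{2n}}(y)$ is a local diffeomorphism at $t=0$. Thus all $K$--orbits in $\Omega$ are open, and $K$ is transitive on the connected set $\Omega$. Take $g\in K$ sending a point of $V\cap\Omega$ to a point of $L\cap\Omega$.
\end{proof}

{\bf Proof of Theorem \ref{thm:dense}:} The contact forms $e^u\als$, $u\in C^\infty(\S^{2n+1})$, form a completely metrizable space in the $C^\infty$--topology. Let $\SA$ be the closure in this space of
$$\{h^*\alpha_a:\ h\in\Gamma,\ a\in\Q_{>0}^{n+1}\}.$$
It contains $\als$, and by continuity it contains $h^*\alpha_b$ for all $h\in\Gamma$ and $b\in\R_{>0}^{n+1}$. For a non-empty open set $V\subset\S^{2n+1}$, let $\SA_V\subset\SA$ consist of the forms whose Reeb orbit through $p$ meets $V$. It is open in $\SA$, since flows depend continuously on their vector fields.

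It is also dense in $\SA$. Indeed, take $h^*\alpha_a$ with $h\in\Gamma$ and $a$ rational, and let $g$ be given by Lemma \ref{lem:move} for the set $h(V)$. If $b$ has rationally independent entries, the $\alpha_b$--orbit of $p$ is dense in $L$, so it meets $gh(V)$. Since $gh$ fixes $p$, this says that $(gh)^*\alpha_b\in\SA_V$. As $b\to a$, these forms converge to $h^*g^*\alpha_a=h^*\alpha_a$.

Now let $V$ run through a countable basis of the topology. By Baire's theorem $\bigcap_V\SA_V$ is dense in $\SA$, so it meets every neighbourhood of $\als$. For each form in this intersection the Reeb orbit of $p$ is dense.\qed

\section{The Reeb circle in the classifying space}\label{sec:class}

We use singular cohomology with integer coefficients and the following standard fact \cite[\S8]{BH}. Let $\pi\colon E\longrightarrow X$ be a fibre bundle whose fibre $Q$ is a closed connected oriented $2n$--manifold, and whose structure group preserves the orientation. The top row of the Serre spectral sequence gives a homomorphism
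$$\pi_!\colon H^{k+2n}(E)\longrightarrow H^k(X),$$
called integration along the fibre, which commutes with pullback of bundles. If $E=X\times Q$, then $\pi_!(a\times b)=b([Q])\cdot a$, where $b([Q])=0$ unless $\deg b=2n$.\\

{\bf Proof of Theorem \ref{thm:class}:} Put $G=\SCont(M,\alpha)$ and $Q=M/\S^1$. The form $d\alpha$ descends to a symplectic form $\omega$ on $Q$, and we orient $Q$ by $\omega^n$. Let $x\in H^2(Q)$ be the Euler class of $M\longrightarrow Q$. A constant multiple of $\alpha$ is a connection form, so $x$ is a non-zero multiple of $[\omega]$ over $\R$. Hence $N=x^n([Q])\neq0$.

Every element of $G$ preserves the Reeb field, so it commutes with the circle action and induces a diffeomorphism of $Q$ preserving $\omega$. We obtain bundles
$$EG\times_GM\longrightarrow EG\times_GQ\stackrel{\pi}{\longrightarrow}BG.$$
The first is a principal circle bundle, and the second has oriented fibre $Q$. Let $u$ be the Euler class of the first, and define
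$$\kappa=\pi_!(u^{n+1})\in H^2(BG).$$
The circle acts trivially on $Q$, so pulling back by $B\varphi$ gives
$$E\S^1\times_{\S^1}M\longrightarrow B\S^1\times Q\longrightarrow B\S^1.$$
This circle bundle restricts to the universal one over $B\S^1\times\{\mathrm{pt}\}$, whose Euler class we may take as $e$, and to $M$ over $\{\mathrm{pt}\}\times Q$. By the K\"unneth formula its Euler class is $e+x$. Therefore
$$(B\varphi)^*\kappa=\pi_!\bigl((e+x)^{n+1}\bigr)=(n+1)N\cdot e\neq0.$$
With real coefficients the image of $(B\varphi)^*$ is thus a subalgebra containing $e$, so it is all of $\R[e]$.\qed\\

{\bf Proof of Corollary \ref{cor:loop}:} Under the isomorphism $\pi_1G\cong\pi_2BG$, the Reeb loop corresponds to the image under $B\varphi$ of a generator of $\pi_2B\S^1$. Evaluation of $\kappa$ is a homomorphism $\pi_2BG\longrightarrow\Z$, and it takes the value $\pm(n+1)N\neq0$ on this class.\qed

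\end{document}
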